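\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem~A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hf}{\mathbf{f}}
\newcommand{\hg}{\mathbf{g}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\eord}{e^{\mathrm{ord}}}
\newcommand{\Lcpt}{\mathscr{L}_p^{\mathrm{cpt}}}
\newcommand{\LKL}{L_p^{\mathrm{KL}}}
\DeclareMathOperator{\lcm}{lcm}

\numberwithin{equation}{section}

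\begin{document}

\title[Weight-one Eisenstein series and Dedekind sums]
{Irregular weight-one Eisenstein series and Dedekind sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi_1$ and $\chi_2$ be Dirichlet characters of opposite parity which agree at $p$. Under conditions on their conductors, Polo and Rivero proved that the modular-symbol $p$-adic $L$-function of the cuspidal Hida family through $E_1(\chi_1,\chi_2)$ specializes in weight one to a nonzero multiple of a product of two Kubota--Leopoldt functions. Their proof passes through Sharifi's map and an explicit reciprocity law. We replace both by a calculation with Dedekind sums: the weight-one modular symbol is a $p$-adic limit of periods of weight-two Eisenstein series, and its measure is a convolution of two Bernoulli measures. The argument applies to nontrivial characters of arbitrary conductors prime to $p$.
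\end{abstract}


\maketitle

\setcounter{tocdepth}{1}
\begingroup\small\tableofcontents\endgroup

\section{Introduction}

When a cuspidal Hida family passes through a weight-one Eisenstein series $f$, its two-variable $p$-adic $L$-function can be restricted to $f$. Artin formalism predicts that the restriction is a product of two Dirichlet $p$-adic $L$-functions. However, $f$ has no critical values on which to test this prediction, and it is not clear in advance that the restriction is nonzero. Polo--Rivero \cite[Theorem~A]{PR26} proved both the factorization and the nonvanishing, for periods coming from the compactified modular curves. This article gives a more elementary proof of their theorem, which also removes their conditions on the conductors.

The proof in \cite{PR26} builds on the work of Shih--Wang \cite{SW21,SW22}. A twisting correspondence moves the modular symbols to an auxiliary family, and Sharifi's map sends them to cup products of cyclotomic units. This step rests on the Eisenstein property of that map, due to Fukaya--Kato \cite{FK24}, and on the isomorphism theorem of \cite{SW21}. The cup products are then evaluated by an explicit reciprocity law and Leopoldt's formula. None of these ingredients is used below. We retain Hida theory and the \'etaleness theorem of Betina--Dimitrov--Pozzi \cite{BDP22}, which are already needed to define the function. The rest is a calculation with classical Eisenstein series and Bernoulli functions.

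\subsection{The factorization formula}

Let $p\geq5$, and let $\chi_1$ and $\chi_2$ be primitive Dirichlet characters of conductors $N_1,N_2>1$ prime to $p$. Suppose that
\begin{equation}\label{eq:hyp}
 \chi_1(-1)=1,\qquad \chi_2(-1)=-1,\qquad \chi_1(p)=\chi_2(p)=\alpha.
\end{equation}
Let $f$ be the unique $p$-stabilization of $E_1(\chi_1,\chi_2)$, and let $\hf$ be the cuspidal ordinary family through it. A basis $\gamma$ of the compact period module of $\hf$ determines a distribution $\Lcpt(f)$ on $\Z_p^\times$, with values in a finite extension $L$ of $\Q_p$; the definitions are recalled in \S\ref{subsec:periods}. We denote the Teichm\"uller character by $\omega$, put $\langle z\rangle=z/\omega(z)$, and write $\LKL$ for the Kubota--Leopoldt function.

\begin{thmA}
Under \eqref{eq:hyp}, $\Lcpt(f)$ is a bounded measure, and it is nonzero on every even Teichm\"uller component. There is a constant $C_{f,\gamma}\in L^\times$ such that
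\[
 \int_{\Z_p^\times}\rho(z)\langle z\rangle^j\,d\Lcpt(f)
 =C_{f,\gamma}\,\rho(N_2)^{-1}\langle N_2\rangle^{-j}\,
   \LKL(\chi_1\rho^{-1},1+j)\,\LKL(\chi_2^{-1}\omega\rho,-j)
\]
for every even finite-order character $\rho$ of $\Z_p^\times$ and every $j\in\Z_p$.
\end{thmA}

Theorem~A of \cite{PR26} is the case in which $\rho=1$ and the characters $\chi_1$, $\chi_2$ and $\chi_1\chi_2^{-1}$ have a common conductor $M$ with $p\nmid M\varphi(M)$. The extension to different conductors is proposed as an open problem in \cite[\S1.5]{PR26}.

By multiplicity one, it is enough to construct a linear form on ordinary homology which has the Hecke eigenvalues of $f$ and sends the modular-symbol measure to the stated product. We obtain it by integrating the weight-two Eisenstein series
\[
 \sum_{m,n\geq1}\chi_2(m)\chi_1(n)\,\phi_s(n)\,n\,q^{mn},
\]
where $\phi_s(n)$ is an inverse of $n$ modulo $p^s$, and is zero if $p\mid n$. This series is congruent to $f$ modulo $p^s$. Its periods are Dedekind sums, built from products of two Bernoulli functions, and these become the two Kubota--Leopoldt factors. Its residues at the cusps are congruent to multiples of $\chi_2(p)-\chi_1(p)$. At an irregular point they therefore vanish modulo $p^s$, so that the periods descend to the compactified curve.

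\subsection{The two Eisenstein families}

The idea of reducing the periods of an Eisenstein series modulo its residues, and comparing them with a cuspidal modular symbol by multiplicity one, goes back to Mazur \cite{Maz79} and Stevens \cite{Ste82}; see also \cite{Vat99,HV14}. Restricting to the cusps at which the series vanishes is the device of partial modular symbols, used by Darmon--Dasgupta \cite{DD06} and in the critical-slope factorization of Bella\"iche--Dasgupta \cite{BD15}. The Dedekind sums that occur are variants of those in \cite{Ste82,SVY20}.

The closest precedent is \cite[Theorem~1.2]{SW22}, which concerns $\chi_1=1$ under a Gorenstein hypothesis. There the odd branches are computed from an Eisenstein quotient of cohomology, following \cite[Theorem~8.2.2(1)]{FK24}, and the even branches from cup products. The quotient in question can be described by integrating an Eisenstein series, as Sharifi explains in \cite{Sha26}.

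Our observation is that the even branches can also be reached by integration. Two Eisenstein families meet at $f$, a fact that is central in \cite{BDP22} and is used in \cite{Mak26} to produce congruences. Their $T_\ell$-eigenvalues in weight $k$ are
\[
 \chi_1(\ell)+\chi_2(\ell)\langle\ell\rangle^{k-1}
 \qquad\text{and}\qquad
 \chi_2(\ell)+\chi_1(\ell)\langle\ell\rangle^{k-1}.
\]
Up to twist, \cite{SW22,PR26} work with the first, whose periods are odd. We work with the second, whose periods are even.

\subsection{Organization of the article}

Section~\ref{sec:prelim} states the results that we quote, defines $\Lcpt(f)$, and proves the required multiplicity-one statement. Section~\ref{sec:eisenstein} constructs the linear form, and Section~\ref{sec:factorization} deduces Theorem~A.

\subsection{Use of AI}

This article was written by a language model. It has not been checked by a human referee.

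\section{Preliminaries}\label{sec:prelim}

We keep \eqref{eq:hyp} and put $N=N_1N_2$. Algebraic numbers are regarded as both complex and $p$-adic, through fixed embeddings. The field $L$ contains the values of $\chi_1$ and $\chi_2$, and $\cO$ is its ring of integers. We write $\ee(z)=e^{2\pi iz}$.

\subsection{Ordinary homology and families}\label{subsec:hida}

Put $\cX_s=X_1(Np^s)(\C)$ for $s\geq1$. The operators $T_\ell$ for $\ell\nmid Np$, the diamond operators $\sigma_d$ for $(d,Np)=1$, and $U_p$ act on homology as the transposes, under integration, of the usual operators on weight-two forms. For example,
\[
 U_p\{\infty,x\}=\sum_{b=0}^{p-1}\{\infty,(x+b)/p\}.
\]
Let $\eord=\lim_kU_p^{k!}$, let a superscript $+$ denote projection to the part fixed by $z\mapsto-\bar z$, and set
\[
 H=\varprojlim_s\eord H_1(\cX_s,\cO)^+,
\]
the limit being taken under pushforward. By Poincar\'e duality, this is the signed cohomology module with dual Hecke operators used in \cite[\S6.2]{PR26}.

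The diamond operators make $H$ a module over $\Lambda=\cO[[1+p\Z_p]]$. Weight one is the point $z\mapsto z^{-1}$ of $\Lambda$. Let $A=L[[X]]$ be the completed local ring at this point, let $K$ be an algebraic closure of its fraction field, and put $\mathscr H=H\otimes_\Lambda A$. By a \emph{family} we mean a primitive cuspidal ordinary family with coefficients in $K$, and the twist of a family is always taken to be primitive. We use the following standard facts from Hida theory; see \cite[\S3]{Hid86a}, \cite[\S\S1--3]{Hid86b} and \cite[\S1.4]{Oht95}.

\begin{enumerate}[label=(H\arabic*)]
\item The $\Lambda$-module $H$ is free of finite rank. The space $\mathscr H\otimes_AK$ is the direct sum of the eigenspaces of the families $\hg$ whose tame level $N_\hg$ divides $N$. The dimension of the $\hg$-eigenspace is the number of divisors of $N/N_\hg$.
\item A family $\hg$ has a two-dimensional Galois representation $V_\hg$ with Frobenius traces $a_\ell(\hg)$ for $\ell\nmid N_\hg p$. Its conductor away from $p$ is $N_\hg$, by \cite{Car86} at classical points. At a prime $\ell\ne p$, either inertia has finite image or the eigenvalues of a Frobenius lift have ratio $\ell^{\pm1}$, by Grothendieck's monodromy theorem.
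\end{enumerate}

The Hecke eigenvalues of a family and the traces of its representation are integral over $A$, so they can be reduced modulo the maximal ideal of the valuation ring of $K$. We say that $\hg$ \emph{passes through} $E_1(\chi_1,\chi_2)$ if the trace of $V_\hg$ reduces to $\chi_1+\chi_2$ and $a_p(\hg)$ reduces to $\alpha$. The \'etaleness of the cuspidal eigencurve over weight space \cite[Theorem~A(i)]{BDP22} gives:

\begin{enumerate}[label=(H\arabic*),start=3]
\item If $\chi$ is odd and primitive of conductor $N_0$ prime to $p$, and $\chi(p)=1$, then exactly one family of tame level $N_0$ passes through $E_1(1,\chi)$. Its eigenvalues lie in $A$.
\end{enumerate}

Let $\hf_0$ be this family for $\chi=\chi_2\chi_1^{-1}$. As in \cite{PR26}, the family in Theorem~A is $\hf=\hf_0\otimes\chi_1$. The eigenvalues of $f$ are
\begin{equation}\label{eq:eigenvalues}
 T_\ell\longmapsto\chi_1(\ell)+\chi_2(\ell),\qquad
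 \sigma_d\longmapsto\chi_1\chi_2(d)\,d^{-1},\qquad
 U_p\longmapsto\alpha.
\end{equation}

\subsection{Compact periods and multiplicity one}\label{subsec:periods}

Following \cite[\S6.2]{PR26}, the \emph{compact period module} $\mathscr P$ is the largest torsion-free quotient of $\mathscr H$ on which $T_\ell$, $\sigma_d$ and $U_p$ act by the eigenvalues of $\hf$.

\begin{lemma}\label{lem:multiplicity}
The $A$-module $\mathscr P$ is free of rank one. Every $A$-linear map $\mathscr H\to A/XA=L$ with the eigenvalues \eqref{eq:eigenvalues} factors through $\mathscr P/X\mathscr P$.
\end{lemma}
\begin{proof}
Let $\hg$ be any family through $E_1(\chi_1,\chi_2)$, and let $\ell\neq p$. The eigenvalues of a Frobenius lift at $\ell$ reduce to roots of unity, so their ratio is not $\ell^{\pm1}$. By (H2), inertia at $\ell$ has finite image. Its traces are then algebraic numbers, hence equal to their reductions, so it acts as $\chi_1\oplus\chi_2$. It follows that $\hg$ has tame level $N$, and that the tame level of $\hg\otimes\chi_1^{-1}$ is the conductor of $\chi_2\chi_1^{-1}$. By (H3), $\hg=\hf$.

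The $A$-algebra generated by the Hecke operators on $\mathscr H$ is finite, so it is a product of local rings. Let $\mathscr H_{\mathfrak m}$ be the direct summand of $\mathscr H$ at the maximal ideal defined by \eqref{eq:eigenvalues}. By Chebotarev's theorem, the families occurring in it pass through $E_1(\chi_1,\chi_2)$. The first paragraph and (H1) show that $\mathscr H_{\mathfrak m}$ is free of rank one, with the eigenvalues of $\hf$. The other summands map to zero in $\mathscr P$, and under any map as in the statement. Thus $\mathscr H_{\mathfrak m}\simeq\mathscr P$, and both assertions follow.
\end{proof}

For $r\geq1$ and $p\nmid a$, put
\begin{equation}\label{eq:measure}
 \boldsymbol\mu(a+p^r\Z_p)=U_p^{-r}\eord\{\infty,a/p^r\}^+\in H.
\end{equation}
These classes have no boundary. Indeed, the cusp $(a+bp^r)/p^{r+k}$ of $\cX_s$ depends only on $b$ modulo $p^s$, so the boundary of $U_p^k\{\infty,a/p^r\}$ is divisible by $p^{k-s}$ for $k\geq s$. The formula for $U_p$ shows that $\boldsymbol\mu$ is a distribution on $\Z_p^\times$.

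Let $\gamma$ be a basis of $\mathscr P$, with image $\bar\gamma$ in $\mathscr P/X\mathscr P$. The distribution $\Lcpt(f)$ is defined by requiring that the image of $\boldsymbol\mu$ in $\mathscr P/X\mathscr P$ be $\Lcpt(f)\,\bar\gamma$.

\subsection{Bernoulli functions and Dirichlet functions}\label{subsec:bernoulli}

Let $\BB_1$ and $\BB_2$ be the functions of period one with $\BB_1(0)=0$, $\BB_1(y)=y-\frac12$ for $0<y<1$, and $\BB_2(y)=y^2-y+\frac16$ for $0\leq y<1$. Let $\theta$ be a primitive $\cO$-valued character of conductor $N_\theta>1$ prime to $p$, with Gauss sum $\tau(\theta)=\sum_b\theta(b)\ee(b/N_\theta)$. For $k=1,2$, put
\begin{equation}\label{eq:fourier}
 \beta_{k,\theta}(y)
 =\sum_{b\bmod N_\theta}\theta(b)\,\BB_k\Bigl(y+\frac b{N_\theta}\Bigr)
 =-\frac{k!\,\tau(\theta)}{(2\pi i)^k}
   \sum_{m\neq0}\frac{\theta^{-1}(m)\,\ee(my)}{m^k}.
\end{equation}
The second equality comes from the Fourier series of $\BB_k$, with the terms $m$ and $-m$ summed together.

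\begin{lemma}\label{lem:bernoulli}
For $y\in\Q$, both $\beta_{1,\theta}(y)$ and $\beta_{2,\theta}(y)-2y\beta_{1,\theta}(y)$ lie in $\cO$, and
\begin{equation}\label{eq:distribution}
 \sum_{b\bmod p}\beta_{1,\theta}(y+b/p)=\theta(p)^{-1}\beta_{1,\theta}(py).
\end{equation}
\end{lemma}
\begin{proof}
Write $\BB_1(y+b/N_\theta)=y+k_b$, with $k_b\in\frac1{2N_\theta}\Z\subset\cO$. Since $\sum_b\theta(b)=0$, we have $\beta_{1,\theta}(y)=\sum_b\theta(b)k_b\in\cO$. The function $\BB_2-\BB_1^2$ takes only the values $-\frac1{12}$ and $\frac16$, so
\[
 \beta_{2,\theta}(y)\equiv\sum_b\theta(b)(y+k_b)^2\equiv2y\beta_{1,\theta}(y)\pmod{\cO}.
\]
Finally, summing the series \eqref{eq:fourier} over the points $y+b/p$ keeps only the terms with $p\mid m$, and gives \eqref{eq:distribution}.
\end{proof}

By the lemma,
\[
 \mu_\theta(u+p^r\Z_p)=\theta(p)^r\beta_{1,\theta}(u/p^r)
\]
defines an $\cO$-valued measure on $\Z_p^\times$. For $P$ prime to $N_\theta$, the substitution $n=N_\theta u+Pb$ gives
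\begin{equation}\label{eq:crt}
 \sum_{\substack{n\bmod N_\theta P\\ n\equiv N_\theta u\bmod P}}
   \theta(n)\,\BB_1\Bigl(\frac n{N_\theta P}\Bigr)
 =\theta(P)\,\beta_{1,\theta}(u/P).
\end{equation}
Taking $P=p^r$, we see that $\mu_\theta$ is the usual $\theta$-twisted Bernoulli measure, written in the variable $u=n/N_\theta$. Its Mellin transform is therefore the Kubota--Leopoldt function: if $\kappa(z)=\rho(z)\langle z\rangle^j$, with $\rho$ of finite order and $\theta\rho$ odd, then
\begin{equation}\label{eq:KL}
 \int_{\Z_p^\times}\kappa\,d\mu_\theta
   =-\kappa(N_\theta)^{-1}\LKL(\theta\omega\rho,-j).
\end{equation}
This is \cite[Theorem~12.2]{Was97}, in which the regularizing factor can be cancelled because $\mu_\theta$ is already bounded.

\section{Eisenstein periods and Dedekind sums}\label{sec:eisenstein}

In this section we construct a linear form on $H$ with the eigenvalues of $f$. We compute the periods and residues of weight-two Eisenstein series, prove a congruence for the residues, and pass to the limit in the tower. Throughout, $\beta_k=\beta_{k,\chi_2^{-1}}$ and $\tau=\tau(\chi_2^{-1})$. Since $\chi_2$ is odd, $\beta_1$ is even.

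\subsection{Periods in weight two}

Let $\phi:(\Z/p^s\Z)^\times\to\C$ be an odd function, viewed as a function on $\Z$ that vanishes on multiples of $p$. Put
\[
 E_\phi(z)=\sum_{m,n\geq1}\chi_2(m)\chi_1(n)\phi(n)\,n\,\ee(mnz),
 \qquad
 \eta_\phi=2\tau E_\phi(z)\,dz.
\]
If $\phi$ is a character, $E_\phi$ is the classical weight-two Eisenstein series attached to $\chi_2$ and $\chi_1\phi$. It has level dividing $Np^s$, nebentype $\chi_1\chi_2\phi$, and $T_\ell$-eigenvalue $\chi_2(\ell)+\ell\chi_1(\ell)\phi(\ell)$; see \cite[Theorem~4.6.2 and Proposition~5.2.3]{DS05}. The odd characters span the odd functions. Hence $E_\phi\in M_2(\Gamma_1(Np^s))$ for every $\phi$, and, with $\phi^{(d)}(n)=\phi(dn)$,
\begin{equation}\label{eq:hecke}
 T_\ell E_\phi=\chi_2(\ell)E_\phi+\ell\chi_1(\ell)E_{\phi^{(\ell)}},\qquad
 \sigma_dE_\phi=\chi_1\chi_2(d)E_{\phi^{(d)}},\qquad
 U_pE_\phi=\alpha E_\phi.
\end{equation}
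The last identity is read from the Fourier expansion.

\begin{lemma}\label{lem:periods}
Let $x=a/c$, with $c>0$ and $(a,c)=1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The integral of $\eta_\phi$ along a small positive loop around the cusp $x$ of $\cX_s$ is
\begin{equation}\label{eq:residue}
 R_\phi(x)=-\frac c2\sum_{n\bmod Q}\chi_1(n)\phi(n)\beta_2(nx),
 \qquad Q=\lcm(c,Np^s).
\end{equation}
\item If $(c,N)=1$, then $\eta_\phi$ is holomorphic at $x$. For any common multiple $P>0$ of $c$ and $p^s$ that is prime to $N$,
\begin{equation}\label{eq:dedekind}
 \int_\infty^x\eta_\phi
 =\chi_1(P)\sum_{u\bmod P}\phi(N_1u)\,\beta_{1,\chi_1}(u/P)\,\beta_1(N_1ux).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Both formulas come from one Mellin transform. Put $\psi=\chi_1\phi$, which is odd, and $F(t,y)=\sum_{m\geq1}\chi_2(m)\ee(my)m^{-t}$. For any common multiple $Q>0$ of $c$ and $N_1p^s$, termwise integration gives, for $\operatorname{Re}t>2$,
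\begin{equation}\label{eq:mellin}
 I(t):=\int_0^\infty E_\phi(x+iy)\,y^{t-1}dy
 =\frac{\Gamma(t)\,Q^{1-t}}{(2\pi)^t}
   \sum_{n=1}^{Q-1}\psi(n)\,\zeta(t-1,n/Q)\,F(t,nx).
\end{equation}
Here the Hurwitz zeta function $\zeta(t-1,n/Q)$ has residue $1$ at $t=2$ and value $-\BB_1(n/Q)$ at $t=1$. At these two points we pair the terms $n$ and $Q-n$, using the following consequences of \eqref{eq:fourier}:
\[
 F(2,y)-F(2,-y)=\frac{2\pi^2}{\tau}\beta_2(y),\qquad
 F(1,y)+F(1,-y)=-\frac{2\pi i}{\tau}\beta_1(y).
\]
The second identity holds whenever the two series on its left converge.

Let $a_0$ be the constant term of $E_\phi|_2g$, where $g\in\mathrm{SL}_2(\Z)$ sends $\infty$ to $x$. As $y\to0$, the function $E_\phi(x+iy)+a_0/(cy)^2$ decays exponentially in $1/y$. Hence $I(t)$ has residue $-a_0/c^2$ at $t=2$, and \eqref{eq:mellin} gives
\[
 -\frac{a_0}{c^2}=\frac1{4\tau Q}\sum_{n\bmod Q}\psi(n)\beta_2(nx).
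\]
For $Q=\lcm(c,Np^s)$, the cusp has width $Q/c$, so the integral along the loop is $2\tau a_0Q/c$. This proves (i).

Suppose now that $(c,N)=1$. The function $\phi(n)\beta_2(nx)$ has a period prime to $N$, and $\chi_1\neq1$, so the last sum vanishes by the Chinese remainder theorem. Thus $a_0=0$, and the integral $I(t)$ converges for every $t$. Similarly, since $\chi_2\ne1$, the coefficients of $F(t,nx)$ are periodic with mean zero, so this series converges for $\operatorname{Re}t>0$. We may therefore evaluate \eqref{eq:mellin} at $t=1$, and obtain
\[
 \int_\infty^x\eta_\phi=-2i\tau I(1)
 =\sum_{n\bmod Q}\psi(n)\,\BB_1(n/Q)\,\beta_1(nx).
\]
Taking $Q=N_1P$ and applying \eqref{eq:crt} proves (ii).
\end{proof}

\subsection{Residues at an irregular point}

For each $s\geq1$, fix an odd function $\phi_s:(\Z/p^s\Z)^\times\to\Z$ with $n\phi_s(n)\equiv1\pmod{p^s}$. For instance, take the inverse of least absolute value. The following congruence is where the condition $\chi_1(p)=\chi_2(p)$ enters the construction.

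\begin{lemma}\label{lem:residues}
For every $x\in\Q$, one has $R_{\phi_s}(x)\in p^s\cO$.
\end{lemma}
\begin{proof}
In the notation of \eqref{eq:residue}, write $Q=hQ_0$ with $Q_0=\lcm(c,N)$. Then $h$ is the least power of $p$ such that $p^s\mid hc$. Since $\chi_1(n)\beta_2(nx)$ has period $Q_0$, we first sum $\phi_s$ over each class modulo $Q_0$. If $p\nmid c$, this gives the sum of all the values of the odd function $\phi_s$, so $R_{\phi_s}(x)=0$.

Suppose that $p\mid c$. Only the classes with $p\nmid n$ contribute, and for these
\[
 \sum_{b=0}^{h-1}\phi_s(n+bQ_0)
 \equiv\sum_{b=0}^{h-1}\Bigl(\frac1n+\frac{bp^s}h\Bigr)
 \equiv\frac hn\pmod{p^s},
\]
because inversion sends the class of $n$ modulo $p^s/h$ onto that of $1/n$, and $h$ is odd. By Lemma~\ref{lem:bernoulli}, $c\beta_2(nx)$ lies in $2an\beta_1(nx)+c\cO\subset\cO$. Since $p^s\mid hc$, it follows that
\begin{equation}\label{eq:residue-congruence}
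 R_{\phi_s}(x)\equiv
 -ah\sum_{\substack{n\bmod Q_0\\p\nmid n}}\chi_1(n)\beta_1(nx)
 \pmod{p^s\cO}.
\end{equation}
Put $\Sigma=\sum_{n\bmod Q_0/p}\chi_1(n)\beta_1(pnx)$. The integer $Q_0/p$ is divisible by $N_1$, and $xQ_0/p$ has denominator exactly $p$. By \eqref{eq:distribution}, the sum of $\chi_1(n)\beta_1(nx)$ over all $n$ modulo $Q_0$ is therefore $\chi_2(p)\Sigma$. The terms with $p\mid n$ contribute $\chi_1(p)\Sigma$. Hence the sum in \eqref{eq:residue-congruence} equals $(\chi_2(p)-\chi_1(p))\Sigma=0$.
\end{proof}

\subsection{Passage to weight one}

We can now take the limit of the periods of $\eta_{\phi_s}$.

\begin{proposition}\label{prop:functional}
There is a continuous $\cO$-linear map $\Phi:H\to\cO$ with the eigenvalues \eqref{eq:eigenvalues} such that, for $r\geq1$ and $p\nmid a$,
\begin{equation}\label{eq:symbol}
 \Phi\bigl(\eord\{\infty,a/p^r\}^+\bigr)
 =\int_{\Z_p^\times}\frac{\beta_1(N_1ua/p^r)}{N_1u}\,d\mu_{\chi_1}(u).
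\end{equation}
Here the numerator is evaluated on the class of $u$ modulo $p^r$.
\end{proposition}
\begin{proof}
\emph{Step 1: descent to the compactified curve.} Let $\Z_{(N)}$ be the set of rational numbers with denominator prime to $N$. Let $C_s$ be the image of $\Z_{(N)}\cup\{\infty\}$ in $\cX_s$, and let $\cX_s^\circ$ be obtained from $\cX_s$ by removing the other cusps. Each $\eta_\phi$ is holomorphic on $\cX_s^\circ$, by Lemma~\ref{lem:periods}(ii) and the Fourier expansion at $\infty$.

The paths $\{\infty,x\}$ with $x\in\Z_{(N)}$ generate $H_1(\cX_s^\circ,C_s;\Z)$. Indeed, their boundaries generate the divisors of degree zero on $C_s$, and every closed class has the form $\{0,g0\}$ with $g\in\Gamma_1(Np^s)$, where $g0\in\Z_{(N)}$. Hence \eqref{eq:dedekind} and Lemma~\ref{lem:bernoulli} show that, if $\phi$ has values in $\Z$, all the periods of $\eta_\phi$ on this group lie in $\cO$. By linearity,
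\begin{equation}\label{eq:mod}
 \text{the periods of $\eta_\phi$ modulo $p^s$ depend only on $\phi$ modulo $p^s$.}
\end{equation}
The group $H_1(\cX_s,C_s;\Z)$ is the quotient of $H_1(\cX_s^\circ,C_s;\Z)$ by the loops around the removed cusps. By Lemma~\ref{lem:residues}, integration of $\eta_{\phi_s}$ therefore defines an $\cO$-linear map
\[
 \Phi_s:H_1(\cX_s,C_s;\cO)\longrightarrow\cO/p^s\cO.
\]

\emph{Step 2: the Hecke eigenvalues.} We have $\phi_s^{(d)}\equiv d^{-1}\phi_s\pmod{p^s}$. Every class in $H_1(\cX_s,\Z)$ comes from the open modular curve, so \eqref{eq:hecke} and \eqref{eq:mod} show that $\Phi_s$ has the eigenvalues \eqref{eq:eigenvalues} on $H_1(\cX_s,\cO)$. The operator $U_p$ also preserves the span of the paths $\{\infty,x\}$ with $x\in\Z_{(N)}$, so $\Phi_s\circ U_p=\alpha\Phi_s$ on the whole relative group. Since $\alpha$ is a root of unity, $\Phi_s\circ\eord=\Phi_s$.

\emph{Step 3: the limit.} We have $\phi_{s+1}\equiv\phi_s\pmod{p^s}$. Formula \eqref{eq:dedekind}, applied to both functions with the same $P$, shows that the maps $\Phi_s$ are compatible with pushforward. Their limit is the required map $\Phi$. For $x=a/p^r$ and $P=p^s$ with $s\geq r$, the same formula reads
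\[
 \Phi_s\{\infty,a/p^r\}
 \equiv\sum_{u\in(\Z/p^s\Z)^\times}
   \frac{\beta_1(N_1ua/p^r)}{N_1u}\,\mu_{\chi_1}(u+p^s\Z_p)\pmod{p^s}.
\]
Since $\beta_1$ is even, the value is unchanged when the symbol is replaced by its plus part. Letting $s\to\infty$ gives \eqref{eq:symbol}.
\end{proof}

\section{Artin factorization}\label{sec:factorization}

It remains to evaluate $\Phi$ on the modular-symbol measure.

\begin{proof}[Proof of Theorem~A]
Put $\nu=\Phi\circ\boldsymbol\mu$, which is an $\cO$-valued measure on $\Z_p^\times$. By \eqref{eq:eigenvalues}, $\Phi$ is $\Lambda$-linear for the weight-one point, so it extends to an $A$-linear map $\mathscr H\to L$. By Lemma~\ref{lem:multiplicity}, this map factors through a linear form $\bar\Phi$ on $\mathscr P/X\mathscr P$. Hence
\begin{equation}\label{eq:comparison}
 \nu=\bar\Phi(\bar\gamma)\,\Lcpt(f).
\end{equation}

On the other hand, since $\alpha=\chi_2(p)$, formulas \eqref{eq:measure} and \eqref{eq:symbol} give
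\[
 \nu(a+p^r\Z_p)
 =\int_{\Z_p^\times}\frac{\mu_{\chi_2^{-1}}(N_1ua+p^r\Z_p)}{N_1u}\,d\mu_{\chi_1}(u).
\]
Thus $\nu$ is the image of the measure $(N_1u)^{-1}d\mu_{\chi_1}(u)\,d\mu_{\chi_2^{-1}}(v)$ under $(u,v)\mapsto v/(N_1u)$. Put $\kappa(z)=\rho(z)\langle z\rangle^j$ and $\kappa'(z)=(z\kappa(z))^{-1}=(\rho\omega)^{-1}(z)\langle z\rangle^{-1-j}$. Applying \eqref{eq:KL} twice, we find
\begin{align*}
 \int\kappa\,d\nu
 &=\kappa'(N_1)\int\kappa'\,d\mu_{\chi_1}\cdot\int\kappa\,d\mu_{\chi_2^{-1}}\\
 &=\kappa(N_2)^{-1}\,\LKL(\chi_1\rho^{-1},1+j)\,\LKL(\chi_2^{-1}\omega\rho,-j).
\end{align*}

For a nontrivial even character $\theta$, the function $\LKL(\theta,\cdot)$ is given by a convergent power series on $\Z_p$. Its value at $-1$ is $(1-\theta\omega^{-2}(p)p)L(\theta\omega^{-2},-1)\ne0$, so it has only finitely many zeros. For each $\rho$, the displayed product is therefore not identically zero in $j$. In particular $\nu\neq0$, and \eqref{eq:comparison} forces $\bar\Phi(\bar\gamma)\neq0$. Thus $\Lcpt(f)=C_{f,\gamma}\,\nu$ with $C_{f,\gamma}=\bar\Phi(\bar\gamma)^{-1}\in L^\times$, which proves all the assertions.
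\end{proof}

\begin{remark}[The choice of period]
The condition $\bar\Phi(\bar\gamma)=1$ singles out a compact period in weight one, for which $C_{f,\gamma}=1$. In \cite[Theorem~6.3]{PR26} a period is instead singled out by means of the twisting map and Sharifi's map, and the constant is computed for that period. Neither map enters the statement of Theorem~A or the present proof, and we make no assertion about them.
\end{remark}

\end{document}
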